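\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\loops}{loops}

\begin{document}

\title[The free energy and the HOMFLY state sum]{The Free Energy of a Closed 3-Manifold\\ and the HOMFLY State Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern--Simons theory; free energy; LMO invariant; Gevrey series; HOMFLY polynomial; state sums; cumulants}
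\subjclass[2020]{57K31; 57K16}

\begin{abstract}
Garoufalidis, L\^e and Mari\~no showed that the $U(N)$ free energy of a closed 3-manifold is uniformly Gevrey-1, so that its genus $g$ parts all converge in one disk. We give a short proof. The coefficient of $\hbar^n$ is a polynomial in $N$, and it suffices to bound its values at $N=1,\dots,n+2$. These values are combinations of cumulants of HOMFLY polynomials of cables of a surgery link, which we estimate from the state sum by averaging over the symmetric group. The proof treats all closed 3-manifolds at once. It needs neither a norm estimate for the Kontsevich integral nor the asymptotic enumeration of maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The free energy of a closed 3-manifold}

Let $M$ be a closed, connected, oriented 3-manifold. Its LMO invariant $Z_M$ \cite{LMO} is a series of trivalent graphs, graded by half the number of vertices, and $\log Z_M$ involves only connected graphs. Let $W_N$ be the weight system of $\gl_N$ with the trace form \cite{BN}. It sends a connected graph of degree $n$ to $\hbar^n$ times a signed sum of monomials $N^d$, one for each thickening of the graph to an oriented surface. Here $d=n+2-2g\ge 1$ is the number of boundary components of the surface, and $g$ is its genus. Writing $[\hbar^n]$ for the coefficient of $\hbar^n$, we see that for $n\ge1$
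\begin{equation}\label{eq.Q}
Q_n(N):=[\hbar^n]\log W_N(Z_M)=\sum_{2g-2+d=n}a_{M,g,d}\,N^d
\end{equation}
is a polynomial of degree at most $n+2$ with $Q_n(0)=0$. The \emph{free energy} of $M$ is $\log W_N(Z_M)$, written in the variables $\tau=N\hbar$ and $\hbar$:
\[
F_M(\tau,\hbar)=\sum_{g\ge0}F_{M,g}(\tau)\,\hbar^{2g-2},
\qquad
F_{M,g}(\tau)=\sum_{d}a_{M,g,d}\,\tau^d .
\]
For fixed $N$ this series usually diverges. Following 't Hooft \cite{tH}, one expects the series $F_{M,g}$ to converge in a disk that does not depend on $g$. Garoufalidis, L\^e and Mari\~no \cite{GLM} obtained this from a bound on all the coefficients.

\subsection{Power series uniformly Gevrey-1}

\begin{definition}
The free energy is \emph{uniformly Gevrey-$1$} if there is a constant $C$ such that
\begin{equation}\label{eq.gevrey}
|a_{M,g,d}|\le C^{g+d}\,(2g)!\qquad\text{for all $g$ and $d$.}
\end{equation}
\end{definition}

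In \cite{GLM} this property is called ``$(\tau,\hbar^2)$ Gevrey-1'', and \eqref{eq.gevrey} is the inequality derived under that name in \cite[Section~5.1]{GLM}. The name should not be read as a bound with $g!$ in place of $(2g)!$, which would be false. Indeed, for the lens space $L(p,1)$ with $p\ge2$, the formula of \cite[Theorem~1.4]{GLM} gives, in terms of Bernoulli numbers and for $g\ge2$,
\[
a_{M,g,2}=(1-p^{-2g})\,\frac{(2g-1)B_{2g}^2}{4g\,(2g)!}\sim \frac{2\,(2g)!}{(2\pi)^{4g}} .
\]
For a rational homology sphere one often divides the degree $n$ part of $Z_M$ by $|H_1(M,\mathbb Z)|^n$, as is done in this example. The choice of normalization does not affect \eqref{eq.gevrey}.

\subsection{Statement of our results}

Our purpose is a simpler proof of the main theorem of \cite{GLM}.

\begin{theorem}[\cite{GLM}, Theorem~1.1]\label{thm.1}
The free energy of every closed $3$-manifold is uniformly Gevrey-$1$.
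\end{theorem}

We deduce it by polynomial interpolation from the following estimate, in which the genus does not appear.

\begin{theorem}\label{thm.2}
For every closed $3$-manifold there is a constant $C$ such that $|Q_n(N)|\le (Cn)^n$ for all integers $n\ge1$ and $1\le N\le n+2$.
\end{theorem}

The statement expected by 't Hooft is immediate from \eqref{eq.gevrey}.

\begin{corollary}
All the series $F_{M,g}(\tau)$ converge in the disk $|\tau|<1/C$.
\end{corollary}

To prove Theorem~\ref{thm.2}, we write $Q_n(N)$ in terms of cumulants of HOMFLY polynomials (Sections~\ref{sec.LMO} and~\ref{sec.glN}). A cumulant is a sum over the connected states of a link diagram (Section~\ref{sec.count}). When $N$ is at most of order $n$ and $|\hbar|$ is of order $1/n$, the relevant part of this sum is at most exponential in $n$. Cauchy's inequality then finishes the proof (Section~\ref{sec.proofs}).

Throughout, $C$ denotes a constant that may change from line to line, and that depends only on the manifold or link at hand.

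\subsection{A brief review of earlier work}

The proof in \cite{GLM}, the only earlier one known to us, bounds the coefficient of each graph in $Z_M$ and then counts the graphs of each genus. It has three inputs.
\begin{itemize}
\item The norm estimates of Garoufalidis--L\^e \cite{GL} for the Kontsevich integral. These involve the explicit KZ associator, the wheels formula and the inverse of the symmetrization map.
\item Separate computations of $Z_M$ when the first Betti number is positive, and a reduction to boundary links when it is zero.
\item The asymptotics of rooted maps of Bender--Canfield \cite{BC} and Bender--Gao--Richmond \cite{BGR}. The latter rests on the work of Goulden--Jackson on the KP hierarchy \cite{GJ}.
\end{itemize}
We use none of these. Apart from the definition of $Z_M$ and its group-like property, we quote only standard identities for the quantum $\gl_N$ invariant, which are listed in Section~\ref{sub.quantum}. Every estimate is proved here. We do not recover the graph-by-graph bound \cite[Theorem~1.2]{GLM}, which is an intermediate step there.

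Several of our ideas have earlier sources. The reading of $Z_M$ as an integral over holonomies comes from \cite{BGRT}, and its multi-trace form for $\gl_N$ from Garoufalidis--Mari\~no \cite{GM}. Cumulants of HOMFLY polynomials of cables appear in the work of Labastida--Mari\~no--Vafa \cite{LMV} and Liu--Peng \cite{LP}. Bounding a number of maps by choosing a spanning tree is a familiar device; see for example \cite{BL}. It leaves a one-vertex sum of the kind evaluated by Harer--Zagier \cite{HZ}, for which we need only a crude bound. Controlling a large $N$ expansion through its values at integers is in the spirit of the polynomial method of \cite{CGTV}.

\section{The LMO invariant and its connected part}\label{sec.LMO}

We recall the definition of $Z_M$ from \cite{LMO}, in the form given in \cite[Part~III, Lemma~1.1 and Definition~2.1]{BGRT}. It applies to every closed 3-manifold.

Present $M$ by surgery on a framed oriented link $L$ with $\ell\ge1$ components. Let $\Lambda$ be the linking matrix, which may be singular, and let $e_\pm$ be its numbers of positive and negative eigenvalues.
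\begin{itemize}
\item Let $Z(L)$ be the framed Kontsevich integral, and $\nu$ its value on the 0-framed unknot. Form $\check Z(L)$ by taking the connected sum of each component with $\nu$.
\item Cut the components open and write the result as a series $G$ of uni-trivalent diagrams with symmetrized legs, colored by $1,\dots,\ell$. Since the Kontsevich integral is group-like, we may take $G$ to be the exponential of a series of connected diagrams. The struts (diagrams with no trivalent vertex) in this series form the quadratic form $\frac12\Lambda$.
\item Sum over all ways of gluing the legs of $G$ in pairs of equal color, with a weight $t_i$ for each pair of color $i$. This gives a power series $\Psi_L(t)$ in $t_1,\dots,t_\ell$. Its coefficients are series of trivalent graphs and circles $\bigcirc$ without vertices.
\item Let $\iota_n(L)$ be the coefficient of $t_1^n\cdots t_\ell^n$ in $\Psi_L$, with each circle replaced by $-2n$.
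\item The degree $n$ part of $Z_M$ is the degree $n$ part of
\begin{equation}\label{eq.LMO}
\iota_n(L)\,\iota_n(U_+)^{-e_+}\,\iota_n(U_-)^{-e_-},
\end{equation}
where $U_\pm$ is the unknot with framing $\pm1$. The constant term of $Z_M$ is $1$.
\end{itemize}

A gluing is a disjoint union of connected gluings. By the exponential formula (compare \cite{JMM}), $\log\Psi_L$ is therefore the connected part of $\Psi_L$. Write $t$ also for the matrix $\operatorname{diag}(t_i)$. The circles made of $r$ struts contribute $\frac1{2r}\tr\big((t\Lambda)^r\big)$, so that
\begin{equation}\label{eq.Psi}
\Psi_L(t)=\det(1-t\Lambda)^{-\bigcirc/2}\,\exp\sum_{k\ge1}\Phi_{L,k}(t),
\end{equation}
where $\Phi_{L,k}$ collects the connected graphs of degree $k$.

\begin{lemma}\label{lem.conn}
Put $c_n(L)=[t_1^n\cdots t_\ell^n]\,\det(1-t\Lambda)^n\,\Phi_{L,n}(t)$. The degree $n$ part of $\log Z_M$ is
\[
(-1)^{ne_+}\Big(c_n(L)-\det(-\Lambda)^n\big((-1)^ne_+\,c_n(U_+)+e_-\,c_n(U_-)\big)\Big).
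\]
\end{lemma}

\begin{proof}
The series $\log Z_M$ consists of connected graphs, so it equals the connected part of $Z_M$. We may thus evaluate \eqref{eq.LMO} modulo the ideal of graphs with two or more components. By \eqref{eq.Psi}, the constant term of $\iota_n(L)$ is $\det(-\Lambda)^n$, and its connected part of degree $n$ is $c_n(L)$. In particular $\iota_n(U_\pm)$ has constant term $(\mp1)^n$. Expanding \eqref{eq.LMO} to first order gives the formula.
\end{proof}

\section{The $\gl_N$ weight system}\label{sec.glN}

Fix a positive integer $N$, and put
\[
q=e^{\hbar/2},\qquad z=q-q^{-1},\qquad [k]_q=\frac{q^k-q^{-k}}{z},\qquad
\rho=\operatorname{diag}\Big(\frac{N+1}2-a\Big)_{a=1}^N .
\]

\subsection{Wilson loops}\label{sub.quantum}

After the components of $L$ are cut open, $W_N$ sends $Z(L)$ to an element of $U(\gl_N)^{\otimes\ell}[[\hbar]]$, that is, to a series of differential operators on $GL_N^\ell$. Let $f(u_1,\dots,u_\ell)$ be a formal function at the identity that is invariant under conjugation in each variable. We write $\la f\ra_L$ for the result of applying these operators to $f$ and evaluating at the identity. It does not depend on the cuts, and $\la1\ra_L=1$. A diagram of degree $k$ has at most $2k$ legs, so
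\begin{equation}\label{eq.order}
\la f\ra_L=O(\hbar^{s/2})\quad\text{if $f$ vanishes to order $s$ at the identity.}
\end{equation}
Here and below, $O(\hbar^r)$ refers to the order of a formal series. We identify class functions with symmetric functions of the eigenvalues, such as the Schur polynomials $s_\lambda$ and the power sums $p_k(u)=\tr u^k$.

By the theorem of Le--Murakami and Kassel \cite{LM,Ka}, $\la s_{\lambda^1}(u_1)\cdots s_{\lambda^\ell}(u_\ell)\ra_L$ is the quantum $\gl_N$ invariant of the framed link $L$ with colors $\lambda^1,\dots,\lambda^\ell$. (Passing from $\mathfrak{sl}_N$ to $\gl_N$ multiplies both sides by the same exponential of linking numbers.) We use four standard properties of this invariant.

\begin{itemize}
\item[(a)] \emph{Unknots and meridians} \cite{ML}. The 0-framed unknot of color $\lambda$ has value $s_\lambda(e^{\hbar\rho})$. Adding a positive 0-framed meridian of color $\lambda'$ to a component of color $\lambda$ multiplies the invariant by $s_{\lambda'}(e^{\hbar(\lambda+\rho)})$.

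\item[(b)] \emph{The state sum} \cite{Tu}, \cite[Section~4]{LZ}. The generators $\sigma_i$ of the braid group act on $(\BC^N)^{\otimes k}$ through a matrix $R$ with
\[
R^{\pm1}=P+D_\pm,\qquad R-R^{-1}=z .
\]
Here $P$ is the flip, and $D_\pm$ is diagonal in the standard basis, with entries among $0$, $\pm z$ and $q^{\pm1}-1$. For a braid $b$ on $k$ strands and a diagonal matrix $u$, put $\chi_b(u)=\tr(b\,u^{\otimes k})$. This is a symmetric polynomial. The closure of $b$, with the blackboard framing and all colors $\BC^N$, has invariant $\chi_b(e^{\hbar\rho})$. This is its framed HOMFLY polynomial.

\item[(c)] \emph{Satellites} \cite[Sections~3 and~4]{LZ}. For braids $b_1,\dots,b_\ell$, the value $\la\chi_{b_1}(u_1)\cdots\chi_{b_\ell}(u_\ell)\ra_L$ is the framed HOMFLY polynomial of the satellite of $L$ in which the $i$th component is replaced by the closure of $b_i$. Placing two braids side by side multiplies their functions $\chi$.

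\item[(d)] \emph{Aiston's formula} \cite[Theorem~3]{Mo}. For $k\ge1$,
\[
[k]_q\,p_k=\sum_{i=0}^{k-1}\chi_{b_{k,i}},\qquad b_{k,i}=\sigma_{k-1}^{-1}\cdots\sigma_{i+1}^{-1}\,\sigma_i\cdots\sigma_1 .
\]
\end{itemize}

\subsection{The potential}

For a matrix $u$ with eigenvalues $e^{x_1},\dots,e^{x_N}$, put
\[
\omega(u)=\sum_{a<b}\log\frac{\sinh((x_a-x_b)/2)}{(x_a-x_b)/2}.
\]
Let $L'$ be the union of $L$ with a positive 0-framed meridian of each component, the meridians being numbered $\ell+1,\dots,2\ell$. Define
\[
V=\sum_{i=1}^\ell\Big(\frac{t_i}{2\hbar}\tr\big((\log u_i)^2\big)+\omega(u_{\ell+i})\Big).
\]

\begin{lemma}\label{lem.potential}
Let $n\ge1$. Then $W_N\Phi_{L,n}(0)=0$, and for every multi-index $\alpha\ne0$,
\[
[t^\alpha\hbar^n]\,W_N\Phi_{L,n}=[t^\alpha\hbar^n]\,\log\la e^V\ra_{L'} .
\]
\end{lemma}

\begin{proof}
Define $\la f\ra^\vee$ in the same way as $\la f\ra_L$, with $\check Z(L)$ in place of $Z(L)$. A diagram with symmetrized legs acts as a constant coefficient differential operator in the coordinates $\log u_i$. By Wick's formula, applying it to a Gaussian sums over the pairings of its legs. Each glued pair lowers the degree by one, so
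\[
W_N\Psi_L=\Big\la\exp\sum_i\frac{t_i}{2\hbar}\tr\big((\log u_i)^2\big)\Big\ra^\vee ,
\]
where a circle has weight $N^2$. At $t=0$ this equals $1$.

By (a) and Weyl's formulas, $\nu$ acts in the color $\lambda$ by the scalar
\[
\frac{s_\lambda(e^{\hbar\rho})}{s_\lambda(1)}=\exp\big(\omega(e^{\hbar(\lambda+\rho)})-\omega(e^{\hbar\rho})\big).
\]
By (a) again, a meridian that carries the function $e^\omega$ acts by $\exp\omega(e^{\hbar(\lambda+\rho)})$. Hence
\[
\la f\ra^\vee=e^{-\ell\,\omega(e^{\hbar\rho})}\,\big\la f\,e^{\omega(u_{\ell+1})+\dots+\omega(u_{2\ell})}\big\ra_{L'} .
\]
This holds first for products $f$ of Schur polynomials, and then for all $f$ by linearity and \eqref{eq.order}. So $\log W_N\Psi_L$ and $\log\la e^V\ra_{L'}$ differ by a series that does not depend on $t$. Finally, $[\hbar^n]\log W_N\Psi_L=[\hbar^n]W_N\Phi_{L,n}$ by \eqref{eq.Psi}.
\end{proof}

A \emph{pattern} is a braid $b=\sigma_{k-1}^{\pm1}\cdots\sigma_1^{\pm1}$ on $k\ge1$ strands, with any choice of signs, assigned to a component $i$ of $L'$. We then write $\chi_b$ for $\chi_b(u_i)$. The closure of a pattern is connected, and any two of its strands cross at most once.

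Write $V=\sum_{s\ge2}V_s$, where $V_s$ is homogeneous of degree $s$ in the matrices $u_i-1$.

\begin{lemma}\label{lem.patterns}
Let $K$ be an integer with $N\le K$ and $s\le K$. Then
\[
V_s=v_s+\hbar^{-1}\sum_b c_{s,b}(t,\hbar)\,\chi_b ,
\]
where $v_s\in\BQ+\hbar^{-1}\BQ[t]$ and $b$ runs over the patterns with at most $s$ strands. The $c_{s,b}$ are polynomial in $t$ and holomorphic for $|\hbar|\le1/K$. They satisfy $\sum_b|c_{s,b}|\le C^s$ when $|t_i|\le1$ and $|\hbar|\le 1/K$.
\end{lemma}

\begin{proof}
The functions $\tr((\log u)^2)$ and $\omega(u)$ are sums, over one and two eigenvalues respectively, of fixed functions that are holomorphic near $1$. Expand the powers of $u-1$ by the binomial theorem and use $p_0=N$. Apart from a term $v_s$, this writes $\hbar V_s$ as a combination of the functions
\[
t_i\,p_k,\qquad N\hbar\,p_k,\qquad \hbar\,p_kp_{k'},
\]
with $k,k'\ge1$ and of degree at most $s$. The absolute values of the coefficients add up to at most $C^s$.

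By (d), $p_k$ is $k/[k]_q$ times an average of functions $\chi_b$. Two patterns $b,b'$ on the same component, placed side by side and joined by one crossing of sign $\pm$, form a pattern $b_\pm$. The relation $R-R^{-1}=z$ gives
\[
\hbar\,\chi_b\chi_{b'}=\frac\hbar z\,(\chi_{b_+}-\chi_{b_-}).
\]
It remains to note that on the disk $|\hbar|\le1/K$ the functions $N\hbar$, $\hbar/z$ and $k/[k]_q$, for $k\le K$, are holomorphic and bounded by $2$.
\end{proof}

\section{Counting connected states}\label{sec.count}

\subsection{An average over the symmetric group}

Let $\cyc$ denote the number of cycles of a permutation.

\begin{lemma}\label{lem.count}
Let $j\ge1$ and $\eta\in\mathfrak S_{2j}$. Then
\[
\sum_\pi N^{\cyc(\eta\pi)}\le 2^N(256\,j)^j ,
\]
where $\pi$ runs over the fixed-point-free involutions such that $\eta$ and $\pi$ generate a transitive group.
\end{lemma}

\begin{proof}
Let $I_a\subset\mathfrak S_{2j}$ be the conjugacy class of products of $a$ disjoint transpositions. Then $|I_a|=\binom{2j}{2a}(2a-1)!!\le4^j(2j)^a$. The sum $\sum_{\pi'\in I_a}N^{\cyc(\gamma\pi')}$ is the same for all $(2j-1)!$ cycles $\gamma$ of length $2j$. Averaging over $\gamma$, and using $\sum_{\theta\in\mathfrak S_{2j}}N^{\cyc\theta}=N(N+1)\cdots(N+2j-1)$, we get
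\begin{equation}\label{eq.average}
\sum_{\pi'\in I_a}N^{\cyc(\gamma\pi')}\le|I_a|\,\frac{N(N+1)\cdots(N+2j-1)}{(2j-1)!}
=|I_a|\,2j\binom{N+2j-1}{2j}\le |I_a|\,8^j\,2^N .
\end{equation}

Let $m=\cyc\eta$. The transpositions of $\pi$ are the edges of a connected graph on the cycles of $\eta$. A spanning tree gives a factorization $\pi=\pi_1\pi_2$ with $\pi_1\in I_{m-1}$ and $\pi_2\in I_{j-m+1}$. Each edge of the tree merges two cycles, so $\gamma=\eta\pi_1$ is a cycle of length $2j$. Apply \eqref{eq.average} for each $\pi_1$ with this property. The sum in the lemma is then at most $|I_{m-1}|\,|I_{j-m+1}|\,8^j2^N\le2^N(256\,j)^j$.
\end{proof}

\subsection{Cumulants of satellites}

The \emph{cumulants} of $\la\,\cdot\,\ra_{L'}$ are the multilinear forms $\kappa$ defined recursively by
\begin{equation}\label{eq.cumulant}
\la f_1\cdots f_m\ra_{L'}=\sum_{\mathcal P}\prod_{B\in\mathcal P}\kappa(f_i:i\in B),
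\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,m\}$. For $m\ge2$, adding a constant to an argument does not change $\kappa$.

\begin{proposition}\label{prop.cumulant}
Let $N\le K$, and let $b_1,\dots,b_m$ be patterns with at most $K$ strands in total. Then
\[
\kappa(\chi_{b_1},\dots,\chi_{b_m})=h_{b_1,\dots,b_m}(\hbar)+O(\hbar^{K+1}),
\]
where $h_{b_1,\dots,b_m}$ is an entire function that is bounded by $C^K$ on the disk $|\hbar|\le1/K$.
\end{proposition}

\begin{proof}
\emph{The diagram.} Fix a braid $\beta$ whose closure, with the blackboard framing, is $L'$. It exists by Alexander's theorem and stabilization. On each component of $L'$, place the patterns assigned to it side by side. By (c), $\la\chi_{b_1}\cdots\chi_{b_m}\ra_{L'}$ is the HOMFLY polynomial of the resulting satellite. This is a closed braid with $m$ components, one for each pattern.

The braid has one layer for each crossing of $\beta$ and one layer that holds the patterns. Within a layer, two strands cross at most once. Cutting between the layers therefore divides the diagram into at most $AK$ arcs, where $A$ depends only on $\beta$. No arc crosses itself, and two arcs cross at most once.

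\smallskip
\emph{The states.} Substitute $R^{\pm1}=P+D_\pm$ in the trace of (b). The HOMFLY polynomial becomes $\sum_Sw(S)$, where $S$ is the set of crossings at which $D_\pm$ is chosen. Smooth the crossings of $S$ along the orientation, and let $\loops(S)$ be the number of closed curves that result. Since $D_\pm$ is diagonal, $w(S)$ is a sum over the labelings of these curves by $1,\dots,N$. Each term is a product of one entry of $D_\pm$ for each crossing in $S$, and one diagonal entry of $e^{\hbar\rho}$ for each strand of the braid. Thus $w(S)$ is entire, $w(S)=O(\hbar^{|S|})$, and
\begin{equation}\label{eq.weight}
|w(S)|\le e^{AK}\,(2/K)^{|S|}\,N^{\loops(S)}\qquad\text{for }|\hbar|\le1/K .
\end{equation}

Regard $S$ as the edge set of a graph whose vertices are the $m$ components of the satellite. Call $S$ \emph{connected} if this graph is connected. In general, the graph divides the components into blocks, and strands of different blocks meet only at crossings that carry $P$. So $w(S)$ is the product of the weights of the blocks, each computed with the other blocks erased. Comparison with \eqref{eq.cumulant} gives
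\[
\kappa(\chi_{b_1},\dots,\chi_{b_m})=\sum_{S\text{ connected}}w(S).
\]
Let $h_{b_1,\dots,b_m}$ be the part of this sum with $|S|\le K$. The rest is $O(\hbar^{K+1})$.

\smallskip
\emph{The count.} A connected set $S$ of $j\ge1$ crossings marks $2j$ points on the link, with at least one on each component. Fix the number of marked points on each arc, which can be done in at most $2^{AK+2j}$ ways. Number the points arc by arc, in order along each arc. This fixes the permutation $\eta\in\mathfrak S_{2j}$ that sends each point to the next one on its component.

Let $\pi$ exchange the two points at each crossing of $S$. Then $\eta$ and $\pi$ generate a transitive group, and $\loops(S)=\cyc(\eta\pi)$. Moreover $\pi$ determines $S$, because two arcs cross at most once. By Lemma~\ref{lem.count},
\[
\sum_{S\text{ connected},\ |S|=j}N^{\loops(S)}\le2^{AK+N}(1024\,j)^j .
\]
The empty set is connected only when $m=1$, and then it has one loop. With \eqref{eq.weight}, we conclude that for $|\hbar|\le1/K$
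\[
|h_{b_1,\dots,b_m}(\hbar)|\le e^{AK}\Big(N+2^{AK+N}\sum_{j=1}^K\Big(\frac{2048\,j}{K}\Big)^j\Big)\le C^K . \qedhere
\]
\end{proof}

\section{Proofs}\label{sec.proofs}

\subsection{Proof of Theorem~\ref{thm.2}}

Let $1\le N\le n+2$. The absolute values of the coefficients of $\det(1-t\Lambda)^n$ add up to at most $C^n$. By Lemmas~\ref{lem.conn} and~\ref{lem.potential}, it therefore suffices to prove that
\begin{equation}\label{eq.goal}
\big|[t^\alpha\hbar^n]\log\la e^V\ra_{L'}\big|\le(Cn)^n\qquad\text{for }|\alpha|\le\ell n
\end{equation}
for every framed link $L$, and to apply this to the surgery link and to $U_\pm$.

Put $K=(2\ell+2)n$, so that $N\le K$. By \eqref{eq.cumulant},
\[
\log\la e^V\ra_{L'}=\sum_{m\ge1}\frac1{m!}\sum_{s_1,\dots,s_m\ge2}\kappa(V_{s_1},\dots,V_{s_m}).
\]
We make three changes to this sum, none of which affects the coefficient of $t^\alpha\hbar^n$.
\begin{itemize}
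\item Keep only the terms with $s_1+\dots+s_m\le K$. This is allowed because, by \eqref{eq.order}, the coefficient of $t^\alpha$ in a term is $O(\hbar^{(s_1+\dots+s_m)/2-|\alpha|})$, and $K/2-|\alpha|\ge n$. The remaining terms have $m\le K/2$.
\item Expand each $V_s$ by Lemma~\ref{lem.patterns} and drop the constants $v_s$. They matter only for $m=1$, and there only in the coefficients of $\hbar^{-1}$ and $\hbar^0$.
\item Replace each cumulant of patterns by the function $h$ of Proposition~\ref{prop.cumulant}. The error is $O(\hbar^{K+1-m})$, and $K+1-m>n$.
\end{itemize}
What remains is the finite sum
\[
E(t,\hbar)=\sum_{m\ge1}\frac{\hbar^{-m}}{m!}\sum_{s_1+\dots+s_m\le K}\ \sum_{b_1,\dots,b_m}c_{s_1,b_1}\cdots c_{s_m,b_m}\,h_{b_1,\dots,b_m}(\hbar).
\]
It is polynomial in $t$, and holomorphic for $0<|\hbar|\le1/K$ with at most a pole at $0$.

Let $|t_i|=1$ and $|\hbar|=1/K$. The innermost sum is at most $C^K$, by Lemma~\ref{lem.patterns} and Proposition~\ref{prop.cumulant}. For each $m$ there are at most $2^K$ tuples $(s_1,\dots,s_m)$, and $\sum_mK^m/m!\le e^K$. Hence $|E|\le C^K$. Cauchy's inequality gives
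\[
|[t^\alpha\hbar^n]E|\le C^KK^n ,
\]
which is \eqref{eq.goal} because $K=(2\ell+2)n$. \qed

\subsection{Proof of Theorem~\ref{thm.1}}

The polynomial $Q_n$ has degree at most $n+2$ and vanishes at $0$. By Theorem~\ref{thm.2}, it is bounded by $(Cn)^n$ at the points $0,1,\dots,n+2$. Newton's interpolation formula reads
\[
Q_n(x)=\sum_{k=0}^{n+2}\binom xk\sum_{i=0}^k(-1)^{k-i}\binom kiQ_n(i).
\]
For complex $x$ with $|x|=n$ we have $\big|\binom xk\big|\le\binom{n+k-1}{k}\le2^{n+k}$. So $|Q_n(x)|\le(Cn)^n$ on this circle, with a larger constant. By \eqref{eq.Q} and Cauchy's inequality, for $n=2g-2+d$,
\[
|a_{M,g,d}|\le C^n\,n^{n-d}\le C^n\,n^{2g}\le(Ce)^n\,(2g)! .
\]
Since $n\le2(g+d)$, this is \eqref{eq.gevrey}. \qed

\end{document}
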